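# On the Sampling Threshold in Set Size Distribution Estimation: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murai, Ribeiro, Towsley and Wang showed that the Cramér–Rao bound for estimating a set size distribution from independently sampled elements has a sharp threshold in the sampling probability. We give a short, self-contained proof. The bound is the variance of one explicit function, and this variance is evaluated by exchanging the probabilities of keeping and losing an element. All cases of the theorem then follow from a single series. One boundary case of the original statement needs an additional hypothesis, and we give the necessary and sufficient one.

## I. Introduction

A monitor that samples packets sees only part of each flow and misses some flows entirely. The same happens to the incoming edges of a node when the edges of a graph are sampled. In both situations one wants to recover the distribution of the original set sizes.

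Murai, Ribeiro, Towsley and Wang [1] determined how the Cramér–Rao lower bound (CRLB) for this problem depends on the largest set size $W$. For tails heavier than exponential, it stays bounded if elements are kept with probability $p>1/2$, and grows exponentially in $W$ if $p<1/2$. For a tail of order $a^k$ the threshold is $a/(a+1)$.

Their proof computes an inverse Fisher matrix in auxiliary coordinates and transforms it by a Jacobian. The result is split into three terms, which are controlled through binomial identities and a higher-order product rule. We prove the theorem without these computations.

### A. General Observations

The proof rests on two observations.

- *The CRLB is the variance of a function that can be written down directly.*

The function vanishes at zero, so the unobserved sets contribute only a factor between $p$ and $1$.

- *Squaring this function exchanges the probabilities of keeping and losing an element.*

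For a set of size $k$, the exchange extracts the factor $((1-p)/p)^k$, which causes the threshold. What remains is the mean square of a polynomial. We bound it below by its squared mean and above by its largest value.

### B. Outline

Section II fixes the model. Section III states the results and computes the CRLB, and Section IV applies the same computation to the average set size. Section V compares our statement with that of [1], and Section VI covers related work. Appendix A reads off the cases of the theorem, and Appendix B gives an estimator that attains the upper bounds.

## II. Model

A set has random size $S$ with distribution $\theta=(\theta_1,\dots,\theta_W)$, where $W\ge2$. As usual for the CRLB, all $\theta_k$ are positive.

### Sampling

Each element is kept independently with probability $p\in(0,1)$. Put
$$q=1-p,\qquad r=q/p .$$
Given $S=k$, the number $X$ of kept elements is $\mathrm{Bin}(k,p)$. The set is observed if $X>0$, which has probability $\pi=\pi(\theta)\in[p,1]$.

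Let $Z$ have the law of $X$ given $X>0$, and write $d_j(\theta)=P[Z=j]>0$ for $1\le j\le W$. The data are $N$ independent copies $Z_1,\dots,Z_N$ of $Z$. Note that
$$E[f(X)]=\pi\,E[f(Z)]\qquad\text{whenever } f(0)=0. \tag{1}$$

### Estimation

A *direction* is a vector $v\in\mathbb R^W$ with $\sum_k v_k=0$. Its score is
$$s_v(j)=\frac{d}{dt}\log d_j(\theta+tv)\Big|_{t=0}.$$
The score is linear in $v$ and satisfies $E[s_v(Z)]=0$. The Fisher information is the quadratic form $v\mapsto E[s_v(Z)^2]$. The $i$-th diagonal entry of its inverse, under the constraint $\sum_k\theta_k=1$, is
$$V_i=\max_{v\ne0}\frac{v_i^2}{E[s_v(Z)^2]}, \tag{2}$$
where $v$ ranges over directions. This is the quantity written $[(J^{(\theta)})^{-1}]_{ii}$ in [1].

An estimator $T$ of $\theta_i$ is *locally unbiased* at $\theta$ if $E_{\theta+tv}[T]=\theta_i+tv_i+o(t)$ in every direction. This is weaker than being unbiased. Differentiation gives $v_i=E[(T-\theta_i)\sum_n s_v(Z_n)]$, and the Cauchy–Schwarz inequality gives the CRLB on the mean squared error:
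$$\mathrm{MSE}(T)\ge V_i/N. \tag{3}$$

In asymptotic statements, $i$ and $p$ are fixed and $W\to\infty$. Conditions on the decay of $\theta_k$ are meant as $k\to\infty$, uniformly in $W\ge k$. This covers a fixed distribution truncated at $W$, either by renormalizing or by moving the remaining mass to $W$.

## III. Results

The first theorem is the main theorem of [1] (Theorem 4.1 there), with case 2(b) corrected as explained in Section V.

**Theorem 3.1.** *Fix $i\ge1$ and $0<p<1$.*

1. *If $-\log\theta_k=\omega(k)$, then $V_i=O(1)$.*
2. *Suppose $\log\theta_k=k\log a+o(k)$ with $0<a<1$.*
   - (a) *If $p<a/(a+1)$, then $\log V_i=W\log(ar)+o(W)=\Omega(W)$.*
   - (b) *If $p=a/(a+1)$, then $V_i=\Omega(W^{2i+1})$ if and only if $\sum_{k\le W}k^{2i}a^{-k}\theta_k=\Omega(W^{2i+1})$. This holds in particular when $\theta_k=\Omega(a^k)$.*
   - (c) *If $p>a/(a+1)$, then $V_i=O(1)$.*
3. *Suppose $-\log\theta_k=o(k)$.*
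   - (a) *If $p<1/2$, then $\log V_i=W\log r+o(W)=\Omega(W)$.*
   - (b) *If $p=1/2$, then $V_i\to\infty$ when $\sum_{k\le W}k^{2i}\theta_k\to\infty$, and $V_i=O(1)$ when this sum is bounded.*
   - (c) *If $p>1/2$, then $V_i=O(1)$.*

*Every locally unbiased estimator of $\theta_i$ has MSE at least $V_i/N$. Whenever $V_i=O(1)$, an explicit, asymptotically efficient estimator has MSE $O(1/N)$, uniformly in $W$ and $N$.*

All cases come from one estimate that needs no assumption on the tail. Define
$$M_i=\sum_{k=1}^W k^{2i}r^k\theta_k,\qquad h_i(x)=\theta_i+(-q)^{-i}\binom xi .$$

**Theorem 3.2.** *Let $1\le i\le W$ and $Y_k\sim\mathrm{Bin}(k,q)$. Then*
$$V_i=\pi\Big(\sum_{k=1}^W r^k\theta_k\,E[h_i(Y_k)^2]-\theta_i^2\Big), \tag{4}$$
*and*
$$\frac{p}{4i^{2i}}\sum_{k=i+1}^W k^{2i}r^k\theta_k-1\;\le\;V_i\;\le\;4q^{-2i}M_i. \tag{5}$$

The next two subsections prove Theorem 3.2.

### A. The CRLB as a Variance

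Since $E[u^X\mid S=k]=(q+pu)^k$, we have
$$E\Big[\Big(\frac{z-q}{p}\Big)^{X}\,\Big|\,S=k\Big]=z^k .$$
Comparing the coefficients of $z^0$ and of $z^i$ gives, for $k\ge1$,
$$E[(-r)^X\mid S=k]=0,\qquad E\Big[(-r)^X(-q)^{-i}\binom Xi\,\Big|\,S=k\Big]=\mathbf 1\{k=i\}. \tag{6}$$

Fix $\theta$ and put
$$\psi_i(x)=(-r)^xh_i(x)-\theta_i .$$
Then $\psi_i(0)=0$. By (6), the mean of $\psi_i(X)$ under $\theta+tv$ is $tv_i$, so (1) gives
$$\pi(\theta+tv)\,E_{\theta+tv}[\psi_i(Z)]=tv_i .$$
At $t=0$ this says $E[\psi_i(Z)]=0$. Its derivative at $t=0$ is therefore
$$\pi\,E[\psi_i(Z)s_v(Z)]=v_i. \tag{7}$$

Because (7) holds for every $i$, the linear map $v\mapsto s_v$ is injective. The directions and the mean-zero functions of $Z$ both form spaces of dimension $W-1$. Hence every mean-zero function is a score, and in particular $\psi_i$ is one. The Cauchy–Schwarz inequality applied to (7) is thus attained, and (2) and (1) give
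$$V_i=\pi^2E[\psi_i(Z)^2]=\pi E[\psi_i(X)^2]=\pi\big(E[r^{2X}h_i(X)^2]-\theta_i^2\big). \tag{8}$$

### B. Evaluating the CRLB

The weight $r^{2x}$ exchanges $p$ and $q$ in the binomial law:
$$r^{2x}\binom kx p^xq^{k-x}=r^k\binom kx q^xp^{k-x}. \tag{9}$$
Hence $E[r^{2X}h_i(X)^2\mid S=k]=r^kE[h_i(Y_k)^2]$, and (8) becomes (4).

For the upper bound in (5), use $\pi\le1$ and
$$|h_i(Y_k)|\le 1+q^{-i}k^i\le 2q^{-i}k^i .$$

For the lower bound, counting the $i$-subsets of successes in $k$ trials gives $E\binom{Y_k}{i}=\binom kiq^i$. If $k>i$ then $\binom ki\ge2$, so
$$E[h_i(Y_k)^2]\ge\big(E[h_i(Y_k)]\big)^2=\Big(\theta_i+(-1)^i\binom ki\Big)^2\ge\frac14\binom ki^2\ge\frac14\Big(\frac ki\Big)^{2i}.$$
Drop the nonnegative terms with $k\le i$ from (4), and use $\pi\ge p$ and $\pi\theta_i^2\le1$. This proves Theorem 3.2. $\square$

## IV. Accuracy of the Estimated Average

The same argument gives the CRLB for the average size $m=\sum_k k\theta_k$. Take
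$$\psi(x)=x/p+m(-r)^x-m .$$
This function vanishes at zero, and the mean of $\psi(X)$ under $\theta+tv$ is $t\sum_k kv_k$. As in Section III-A, the CRLB for one observation is $\pi E[\psi(X)^2]$.

We have $\mathrm{Var}(X/p)=\mathrm{Var}(S)+rm$. Also $E[X(-r)^X]=-q\theta_1$ by (6), and $E[r^{2X}]=\sum_k r^k\theta_k$ by (9). The bound therefore equals
$$\pi\Big(\mathrm{Var}(S)+rm(1-2\theta_1)+m^2\sum_{k=1}^W r^k\theta_k\Big).$$
The threshold enters through the last sum. The first term can diverge even for $p>1/2$, as it does for $\theta_k\propto k^{-3}$.

## V. Discussion

### A. Comparison with the Original Statement

The theorem in [1] is worded in terms of the MSE of unbiased estimators. Its proof estimates $V_i$, and its upper bounds refer to an asymptotically efficient estimator. Theorem 3.1 states these two parts separately. The other differences are as follows.

*Exponential growth.* In cases 2(a) and 3(a), taking $a=1$ in the latter, (3) gives
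$$\log\mathrm{MSE}\ge W\log(ar)+o(W)-\log N .$$
With $N\ge2$ held fixed, as in [1], this implies the bound $\Omega(W/\log N)$ stated there.

*The boundary in case 2(b).* In [1], the rate $\Omega(W^{2i+1})$ is asserted under the sole hypothesis $\log\theta_k=k\log a+o(k)$. That assertion about the CRLB is false. The distribution $\theta_k\propto a^ke^{-\sqrt k}$ satisfies the hypothesis, but at $p=a/(a+1)$ inequality (5) gives
$$V_i=O\Big(\sum_{k\ge1}k^{2i}e^{-\sqrt k}\Big)=O(1).$$
The argument in [1] implicitly uses $\theta_k=\Omega(a^k)$. Theorem 3.1 covers that case and every other case in which the asserted rate holds.

*The boundary $p=1/2$.* The statement in [1] gives $O(1/N)$ for $p\ge1/2$ and then qualifies this by a moment condition at $p=1/2$. Our cases 3(b) and 3(c) are the qualified statement.

*Small indices.* The hypothesis $\theta_i\le1/2$ for $i>i_0$ is used in [1] to control a cross term. We never expand the square in (8), so we do not need it, and the proof covers every $i\ge1$.

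### B. The Role of Local Unbiasedness

For fixed $N$, no estimator of $\theta_i$ is unbiased at every $\theta$. To see this, write $\psi_i=G-\theta_iD$, where
$$G(x)=(-r)^x(-q)^{-i}\binom xi,\qquad D(x)=1-(-r)^x. \tag{10}$$
Then $\theta_i\,E[D(Z)]=E[G(Z)]$. Both expectations are affine in $(d_1,\dots,d_{W-1})$, which ranges over an open set because $v\mapsto s_v$ is injective. The first expectation is not constant, since $D(1)\ne D(2)$. An unbiased estimator would make $\theta_i$ a polynomial in these variables, and comparing degrees would force it to be constant.

The theorem must therefore be read as a statement about the CRLB, which is what [1] analyzes. That bound is exactly the least MSE of a locally unbiased estimator: by (7) and (8), it is attained by $\theta_i+\frac{\pi}{N}\sum_n\psi_i(Z_n)$. The estimator of Appendix B attains it asymptotically without knowledge of $\theta$. We claim no lower bound for arbitrary biased estimators.

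## VI. Conclusions & Related Work

The threshold theorem of Murai et al. [1] follows from the generating function identity (6), the equality case of Cauchy–Schwarz, and the exchange (9). Their proof is the only earlier proof of the full theorem known to us. Its three terms $A_1+A_2-A_3$ are the expansion of $E[(G(Z)-\theta_iD(Z))^2]$, which we evaluate as a single square.

The inversion formula (6) is classical. Hohn and Veitch [2] used it for sampled traffic, and Kiss, Herzog and Leonhardt [3] used it for photodetection. Both papers identify the role of $p=1/2$. For the model in which empty samples are also counted, Antunes and Pipiras [4] expressed the second moment of the inversion estimator as a double binomial sum. Chaudhuri and Pipiras [5] showed that for a geometric law this moment is finite exactly when $ar<1$. Ribeiro et al. [6] introduced Fisher information into flow size estimation, and Tune and Veitch [7] derived explicit inverse Fisher matrices. Polyanskiy, Suresh and Wu [8] found a minimax transition at $1/2$ in the related problem of lossy population recovery.

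The tools we use are also standard. Section III-A is the finite-dimensional case of the efficient influence function argument [9, Ch. 25], and (9) is an exponential change of measure. The alternating weights in $D$ are those of Good and Toulmin [10] for counting unseen species. Our contribution is to combine these tools into formula (4), from which both sides of the threshold follow at once.

## Appendix A. Proof of Theorem 3.1

Write $u_k=k^{2i}r^k\theta_k$. Since $u_k\le k^{2i}r^k$, any fixed number of initial terms contributes $O(1)$ to $M_i$. Thus (5) gives
$$1+V_i=\Theta(1+M_i),$$
and it suffices to prove cases 1–3 for $M_i$.

Put $a=0$ in case 1 and $a=1$ in case 3. In all three cases $u_k^{1/k}\to ar$, uniformly in $W\ge k$.

**1) When $p>a/(a+1)$.** Here $ar<1$, so the terms are eventually dominated by a fixed convergent geometric series, and $M_i=O(1)$. This gives cases 1, 2(c) and 3(c).

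**2) When $p<a/(a+1)$.** Here $ar>1$, and for each $\varepsilon>0$,
$$u_W\le M_i\le O(1)+W(ar+\varepsilon)^W .$$
Hence $\log M_i=W\log(ar)+o(W)$. This gives cases 2(a) and 3(a).

**3) When $p=a/(a+1)$.** Here $M_i=\sum_{k\le W}k^{2i}a^{-k}\theta_k$, which is the sum appearing in cases 2(b) and 3(b). If $\theta_k=\Omega(a^k)$, it is $\Omega(W^{2i+1})$.

The lower bound on the MSE is (3). The upper bound follows from Lemma B.1, since $V_i=O(1)$ implies $M_i=O(1)$. $\square$

## Appendix B. An Asymptotically Efficient Estimator

Let bars denote averages over $Z_1,\dots,Z_N$, with $G$ and $D$ as in (10). Let $\hat\theta_i$ be the point of $[0,1]$ nearest to $\bar G/\bar D$, and set $\hat\theta_i=0$ if $\bar D=0$. This estimator depends only on $i$, $p$ and the data.

**Lemma B.1.** *For all $N$ and $W$,*
$$\mathrm{MSE}(\hat\theta_i)\le 9q^{-2i}M_i/N .$$
*For fixed $\theta$, as $N\to\infty$, the bias is $o(N^{-1/2})$ and $N\,\mathrm{MSE}(\hat\theta_i)\to V_i$.*

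**Proof.** The error $e=|\hat\theta_i-\theta_i|$ satisfies $e\le1$ and $e|\bar D|\le|\bar G-\theta_i\bar D|=|\bar\psi_i|$. Therefore
$$e\le e|\pi\bar D|+e|\pi\bar D-1|\le|\pi\bar\psi_i|+|\pi\bar D-1|. \tag{11}$$
The variable $\pi\psi_i(Z)$ has mean $0$ and variance $V_i$. By (1), (6) and (9), the variable $\pi D(Z)$ has mean $1$ and variance
$$\pi\Big(1+\sum_k r^k\theta_k\Big)-1\le M_i .$$
Taking $L^2$ norms in (11) and using (5) gives
$$\sqrt{N\,E[e^2]}\le\sqrt{V_i}+\sqrt{M_i}\le3q^{-i}\sqrt{M_i}.$$

Now fix $\theta$. By the law of large numbers, $\bar D\to1/\pi$ and $\bar G/\bar D\to\theta_i\in(0,1)$. So $\hat\theta_i-\theta_i=\bar\psi_i/\bar D$ with probability tending to one, and the central limit theorem gives $\sqrt N(\hat\theta_i-\theta_i)\Rightarrow\mathcal N(0,V_i)$.

Both $\pi\bar\psi_i$ and $\pi\bar D-1$ are averages of bounded, centered, independent variables, so (11) gives $E[e^4]=O(N^{-2})$. The first two moments of $\sqrt N(\hat\theta_i-\theta_i)$ therefore converge as well. $\square$
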